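# Optimal base size bounds for primitive groups with restricted stabilizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma_d$ be the class of finite groups with no section $A_d$. Burness and Shalev proved that a primitive group with point stabilizers in $\Gamma_d$ has base size $O(d)$. We show that the optimal bound is exactly $2d-2$ for every $d\ge20$. If instead all $c$-point stabilizers lie in $\Gamma_d$, the optimal bound is $\max\{c+d,\ 2d+\log_3c\}+O(1)$. This includes the affine case, which they left open. If just one $c$-point stabilizer lies in $\Gamma_d$, the optimal bound is $2c+2d+O(1)$.

## 1. Introduction

Throughout, $c\ge1$ and $d\ge5$ are integers, and permutation groups are finite. The class $\Gamma_d$ contains the soluble groups and is closed under subgroups, quotients and extensions. The base size $b(G)$ is the least size of a set of points with trivial pointwise stabilizer.

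A permutation group has property $\mathcal P(c,d)$ if the pointwise stabilizer of every set of $c$ points lies in $\Gamma_d$. Equivalently, every subgroup outside $\Gamma_d$ fixes fewer than $c$ points.

### Previous results

Babai, Cameron and Pálfy [BCP] showed that primitive groups in $\Gamma_d$ have order polynomial in the degree. For these groups, Gluck, Seress and Shalev [GSS] proved $b(G)=O(d^2)$, and Liebeck and Shalev [LS1] proved $b(G)=O(d)$. Burness [Bu] proved $b(G)\le5$ for primitive groups with soluble point stabilizers.

To my knowledge, the best results for general $d$ are those of Burness and Shalev [BS, Theorems 1 and 5]:

- A primitive group with $\mathcal P(1,d)$ has $b(G)\le f(d)$, for an unspecified linear function $f$.
- A **non-affine** primitive group with $\mathcal P(c,d)$ has $b(G)\le g(c,d)$, for an unspecified linear function $g$.

### New results

We first determine the optimal function $f$ for $d\ge20$.

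**Theorem 1.** *Let $d\ge20$ and let $G$ be a primitive group with point stabilizers in $\Gamma_d$. Then*
$$b(G)\le 2d-2.$$
*The bound is attained by $\mathrm{PSp}_{2d-2}(p)$ on $1$-spaces, for every odd prime $p\nmid d$. If $d\ge21$ and equality holds, then the socle of $G$ is $\mathrm{PSp}_{2d-2}(q)^k$ with $q$ odd, acting on $k$-tuples of $1$-spaces.*

Next we settle the affine case and determine $g$ up to an additive constant. Put
$$\beta=\max\{2d+\log_3c,\ d+\log_2c\},\qquad \gamma=\tfrac12\bigl(d+\sqrt{d^2+4c}\bigr),$$
so that $\gamma(\gamma-d)=c$. A primitive group is *large base* if $A_m^k\le G\le S_m\wr S_k$, acting on $k$-tuples of $t$-subsets of an $m$-set.

**Theorem 2.** *Let $G$ be any primitive group of degree $n$ with $\mathcal P(c,d)$. Then one of the following holds:*

- (a) $b(G)\le\beta+27$;
- (b) *$G$ is large base and $b(G)\le\gamma+2$;*
- (c) *$G$ is $A_n$ or $S_n$, and $b(G)\le c+d-2$.*

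*In particular, $b(G)\le\max\{c+d,\ 2d+\log_3c\}+27$.*

*For all $c\ge1$ and $d\ge20$, the primitive groups with $\mathcal P(c,d)$ include an affine group with $b(G)\ge\beta-5$, a group $S_m\wr S_2$ with $b(G)\ge\gamma-2$, and a symmetric group with $b(G)=c+d-2$.*

So the dependence on $c$ is logarithmic unless $G$ is large base. Taking $c=n$ and $d=5$ recovers two known bounds up to additive constants: $\log_2n$ for groups that are not large base [MR], and $\sqrt n$ for groups not containing $A_n$ [HLM].

Finally, a linear bound holds as soon as one stabilizer lies in $\Gamma_d$.

**Theorem 3.** *There is an absolute constant $C$ with the following property. If $G$ is primitive and the pointwise stabilizer of some set of $c$ points lies in $\Gamma_d$, then*
$$b(G)\le 2c+2d+C.$$
*For all $c\ge1$ and $d\ge20$ there is such a group with $b(G)=2c+2d-4$.*

For $5\le d<20$, Theorem 1 gives $b(G)\le38$, and we do not determine the optimal value in that range. The proofs depend on the classification of finite simple groups through the results quoted below.

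## 2. Quoted results

A *classical group* on an $m$-dimensional space $U$ over a finite field $F$ is one of $\mathrm{SL}(U)$, $\mathrm{SU}(U)$, $\mathrm{Sp}(U)$, $\Omega(U)$. In the last three cases the associated sesquilinear form is nondegenerate. We call the group *odd symplectic* if it is $\mathrm{Sp}(U)$ with $|F|$ odd. We use [KL] for standard facts about these groups.

The *distinguishing number* $D(R)$ of a permutation group $R$ is the least number of colours in a colouring of the points preserved only by the identity.

**(Q1)** A primitive group $G$ of degree $n$ has $b(G)\le2\log|G|/\log n+24$. If $G$ is affine, $24$ may be replaced by $16$ [HLM, Theorems 1.1 and 5.1].

**(Q2)** A permutation group $R\in\Gamma_d$ of degree $k$ has $|R|\le d^k$ ([BCP], [BS, Lemma 2.2]) and $D(R)\le d$ [HP, Theorem 2.3].

**(Q3)** An almost simple primitive group $K\le\mathrm{Sym}(\Delta)$ with socle $T$ has $b(K)\le36$, or is in one of the following actions.

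- *Subset action.* Here $T=A_m$ acts on $t$-subsets, with $t<m/2$. The cyclic intervals of length $t$ form a base, so $b(K)\le m$. If $t=2$, then $b(K)\le\lceil2(m-1)/3\rceil$ [Ha, Theorem 3.2].
- *Partition action.* Here $T=A_{at}$ acts on partitions into $a$ parts of size $t$, and $b(K)\le\log_at+6$ ([BCN], [BGS, Remark 1.6]).
- *Subspace action.* Here $T=S/Z(S)$ with $S$ classical on $U$, and $b(K)\le m/t+14$ [HLM, §3]. The set $\Delta$ is an orbit of one of the following:
  - $t$-spaces, with $t\le m/2$;
  - pairs of nested or complementary subspaces of dimensions $t<m/2$ and $m-t$, with $S=\mathrm{SL}(U)$;
  - quadratic forms polarizing to the symplectic form, with $S=\mathrm{Sp}(U)$ and $|F|$ even. In this case we put $t=1$.

Indeed, non-standard groups have $b(K)\le7$ [BLS]. The socles $A_6$, $\mathrm{Sp}_4(2^f)$ and $\mathrm{P\Omega}_8^+(q)$ have extra automorphisms, but for them $|K|\le|\Delta|^6$, so (Q1) gives $b(K)\le36$.

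**(Q4)** Let $K$ be primitive of diagonal type, with socle $T^\ell$ and degree $|T|^{\ell-1}$. Then $b(K)\le\max\{4,\lceil\log\ell/\log|T|\rceil+2\}$. Moreover $b(K)=2$ unless $K$ induces $A_\ell$ or $S_\ell$ on the simple factors [Fa, Theorems 1.1 and 1.2].

**(Q5)** Suppose $J\le\mathrm{GL}_m(q)$ has an absolutely irreducible quasisimple normal subgroup $S$. Then $J$ has a base of at most $6$ vectors, so $|J|\le q^{6m}$, with two exceptions: $S$ is alternating on its fully deleted permutation module, or $S$ is classical on its natural module over a subfield [LL, Theorem 1].

**(Q6)** A proper subgroup of a classical group of dimension $y\ge8$ has index at least $2^{y-2}$, and at least $3^{y-2}$ in the odd symplectic case [GMPS, Table 4].

**(Q7)** Let $d\ge20$. Over an algebraically closed field, the only nontrivial irreducible module for $A_d$ or $2.A_d$ of dimension less than $2d$ is the fully deleted permutation module ([Ja, Theorem 7], [Wa]).

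**(Q8)** Let $R$ be a nonabelian $\ell$-group whose characteristic abelian subgroups are cyclic and central. Then $R/Z(R)$ is a symplectic space of some dimension $2a$ over $\mathbb F_\ell$. The faithful absolutely irreducible representations of $R$ have degree $\ell^a$. The automorphisms centralizing $Z(R)$ form an extension of an abelian group of order $\ell^{2a}$ by a subgroup of $\mathrm{Sp}_{2a}(\ell)$. This is the standard theory of groups of symplectic type; see [KL, §4.6].

## 3. Reduction to one coordinate

**Lemma 3.1.** *Every primitive group $G$ can be written as $M^k\le G\le K\wr S_k$, in product action on $\Delta^k$ with $k\ge1$. Here $G$ is transitive on the coordinates, the stabilizer of each coordinate induces $K$ on it, and $M$ is a transitive normal subgroup of $K$. The group $K$ has one of four types:*

- *almost simple and primitive;*
- *primitive of diagonal type, as in* (Q4);
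- *of holomorph type: $T\le K\le\mathrm{Hol}(T)$ acting on a nonabelian simple group $T$;*
- *affine: $K=W{:}L$, where $L\le\mathrm{GL}(W)$ is an irreducible primitive linear group over $\mathbb F_p$.*

*If $G$ has $\mathcal P(c,d)$, then so does $K$.*

*Proof.* The decomposition is the O'Nan–Scott theorem together with [Ko, (2.2)]. A twisted wreath product has a regular normal subgroup $T^k$, so it lies in $\mathrm{Hol}(T^k)=\mathrm{Hol}(T)\wr S_k$. For an affine group $V{:}H$, take a decomposition $V=W_1\oplus\dots\oplus W_k$ permuted by $H$, with $k$ maximal.

Let $\Sigma\subseteq\Delta$ have size $c$, and fix $\omega\in\Delta^{k-1}$. Each element of the pointwise stabilizer $K_{(\Sigma)}$ is induced on the first coordinate by some $g\in G$. After multiplying by an element of $1\times M^{k-1}$, we may assume that $g$ fixes $\omega$. Hence $K_{(\Sigma)}$ is a section of $G_{(\Sigma\times\{\omega\})}$. ∎

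In the holomorph type $b(K)\le3$, since $T$ is $2$-generated.

Part (i) of the next lemma is the argument of [BC, Theorem 2.13].

**Lemma 3.2.** *Let $X\le\mathrm{Sym}(\Delta)\wr S_k$ act on $\Delta^k$, where $s=|\Delta|\ge2$. Let $P$ be its image in $S_k$. Let $X_i$ be the group induced on the $i$th coordinate by the stabilizer of that coordinate.*

(i) *If each $X_i$ has at least $D(P)$ regular orbits on $\Delta^b$, then $b(X)\le b$.*

(ii) *If $X$ has $\mathcal P(c,d)$, then $b(X)\le\max\{1+\max_ib(X_i),\ d+\lceil\log_2c\rceil\}$.*

*Proof.* (i) The group $X$ acts on the pairs $(i,\tau)$ with $\tau\in\Delta^b$. The $X$-orbits lying over the $P$-orbit of $i$ correspond to the $X_i$-orbits on $\Delta^b$. Take a distinguishing colouring for $P$ with $D(P)$ colours. We can then choose bases $\tau_i\in\Delta^b$ for the $X_i$ such that $(i,\tau_i)$ and $(j,\tau_j)$ lie in different $X$-orbits whenever $i$ and $j$ have different colours.

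The $\tau_i$ are the coordinates of $b$ points of $\Delta^k$. An element fixing these points preserves the colouring. So it fixes every $i$ and every $\tau_i$, and is trivial.

(ii) Put $b_0=\max\{1,\max_i b(X_i)\}\le s-1$ and $e=d+\lceil\log_2c\rceil$. Choose $b_0$ points whose $i$th coordinates form a base for $X_i$, for every $i$. Their pointwise stabilizer $R$ has $R_i=1$ for all $i$. In particular, $R$ acts faithfully on the coordinates.

Let $R^*$ be the subgroup of $R$ stabilizing each of the first $j=\min\{k,\lceil\log_2c\rceil\}$ coordinates. If $j=k$, then $R^*=1$. Otherwise, take a point fixed by $R$. Then $R^*$ fixes the $s^j\ge c$ points that agree with it outside the first $j$ coordinates. In both cases $R^*\in\Gamma_d$.

Give the first $j$ coordinates colours of their own and apply (Q2) to $R^*$. This shows that $R$ has distinguishing number at most $e$ on the coordinates. By (i),
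$$b(X)\le b_0+\lceil\log_se\rceil .$$
If $s\ge e$, this is $b_0+1$. If $s<e$, then $s^{e-s+1}\ge s(e-s+1)\ge e$, so it is at most $(s-1)+(e-s+1)=e$. ∎

## 4. Four lemmas

**Lemma 4.1.** *Suppose a classical group of dimension $m$ lies in $\Gamma_d$. Then $m\le2d-4$ if it is odd symplectic, and $m\le d$ otherwise.*

*Proof.* We have $\mathrm{Sp}_m(q)\ge\mathrm{GL}_{m/2}(q)\ge A_{m/2+1}$, which gives the first bound.

For the second, suppose $m\ge d+1$. The group $\mathrm{SL}_m(q)$ contains $A_m$. A unitary space, or an orthogonal space in odd characteristic, contains $m-1$ orthonormal vectors. The perfect group $A_{m-1}$ permuting them lies in the classical group. In characteristic $2$, both $\mathrm{Sp}_m(q)$ and $\Omega_m^\pm(q)$ contain $\mathrm{Sp}_{m-2}(2)\ge A_m$. Each case contradicts the hypothesis. ∎

Write $\Gamma\mathrm{Sp}(U)$ for the group of all semilinear similarities of a symplectic space $U$.

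**Lemma 4.2.** *Let $U$ be a symplectic space of dimension $m\ge4$ over $\mathbb F_q$. There are $q^{m-4}$ ordered bases of $U$ with the following property. If $(v_i)$ and $(v_i')$ are among them, and $g\in\Gamma\mathrm{Sp}(U)$ maps each $\langle v_i\rangle$ to $\langle v_i'\rangle$, then the two bases coincide and $g$ is a scalar.*

*Proof.* Let $\zeta$ generate $\mathbb F_q^\times$. Consider alternating matrices $(a_{ij})$ with
$$a_{1j}=1\ \ (j\ge2),\qquad a_{23}=1,\qquad a_{24}=\zeta .$$
Choose $a_{25},\dots,a_{2m}$ arbitrarily. The Pfaffian is multilinear in the entries $a_{ij}$ with $3\le i<j$, and the monomial $a_{34}a_{56}\cdots a_{m-1,m}$ has coefficient $1$. So some values of these entries in $\mathbb F_q$ make the matrix invertible. This gives $q^{m-4}$ invertible matrices. For each, choose one basis of $U$ having it as Gram matrix.

Suppose $gv_i=\lambda_iv_i'$, where $g$ has multiplier $\mu$ and field automorphism $\phi$. Then $\lambda_i\lambda_ja'_{ij}=\mu a_{ij}^\phi$. The entries $(1,j)$ and $(2,3)$ show that all $\lambda_i$ equal one scalar $\lambda$, with $\lambda^2=\mu$. The entry $(2,4)$ gives $\phi=1$. So the Gram matrices agree, the bases coincide, and $g=\lambda$. ∎

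**Lemma 4.3.** *Let $K\le S_m$ act on $t$-subsets, with $t<m/2$. Let $\sigma$ be a $c$-tuple of $t$-subsets whose stabilizer in $A_m$ lies in $\Gamma_d$. Then $b(K_\sigma)\le c+d$.*

*Proof.* Each region of the Venn diagram of $\sigma$ has fewer than $d$ points. Hence $m<ct+d\le(c+d)t$. List the points region by region, and label them cyclically with $c+d$ labels. Points in the same region get different labels, and each label is used at most $t$ times.

Now arrange the points round a circle so that each label class is an arc. For each nonempty class, take the arc of $t$ points starting at the first point of that class. Suppose $x$ and $y$ have different labels. If the arcs chosen for their two classes both contained $x$ and $y$, they would cover the circle, contrary to $2t<m$. So these at most $c+d$ arcs, together with $\sigma$, separate all points. ∎

The next lemma is a version, in terms of orders, of the structure theory of Liebeck and Shalev [LS2].

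**Lemma 4.4.** *Let $L\le\mathrm{GL}(W)$ be an irreducible primitive linear group over $\mathbb F_p$, with $|L|>|W|^9$. Then $L$ has a quasisimple normal subgroup $S$ such that $W\cong U^r$ as an $\mathbb F_pS$-module. Here either $S$ is classical with natural module $U$, or $S$ is alternating with fully deleted permutation module $U$. With $F=\mathrm{End}_S(U)$ and $m=\dim_FU$, we have*
$$m\ge8,\qquad r<m,\qquad |L:S|\le|W|^3,\qquad b(W{:}L)\le\lceil m/r\rceil+4 .$$

*Proof.* Let $\mathbb E\subseteq\mathrm{End}(W)$ be maximal among the subfields normalized by $L$. Put $q=|\mathbb E|$, $e=\dim_{\mathbb E}W$ and $L_0=C_L(\mathbb E)$. Then $|L:L_0|\le\log_pq\le q$.

*Step 1: the generalized Fitting subgroup.* Let $N\trianglelefteq L$ with $N\le L_0$. The algebra $\mathbb E[N]\subseteq\mathrm{End}(W)$ is semisimple by Clifford's theorem, and simple because $L$ is primitive. Its centre is $\mathbb E$ by maximality. In particular, if $N$ is abelian then $N\le\mathbb E^\times$.

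Therefore $F^*(L_0)$ is a central product of a group of scalars and groups $N_1,\dots,N_s$. Each $N_i$ is a component of $L_0$, or a subgroup $O_\ell(L_0)$ as in (Q8) with $\ell\mid q-1$. We have $s\ge1$, since otherwise $|L|\le q^2$.

Each algebra $\mathbb E[N_i]$ is semisimple, and its centre lies in $Z(\mathbb E[F^*(L_0)])=\mathbb E$. So $\mathbb E[N_i]\cong M_{m_i}(\mathbb E)$ for some $m_i\ge2$. These algebras commute with each other, so $m_1\cdots m_s\le e$. Order them so that $m_1\ge\dots\ge m_s$.

*Step 2: an order estimate.* Let $J_i$ be the group of automorphisms of $N_i$ induced by $N_{L_0}(N_i)$. By Skolem–Noether, $J_i$ embeds in $\mathrm{PGL}_{m_i}(q)$. The centralizer of $F^*(L_0)$ in $L_0$ consists of scalars, so
$$|L|\le q^2\,s!\prod_i|J_i| .$$
Since $e\ge2^s$, we have $q^2s!\le q^e$. If $s\ge2$, then
$$\sum_{i\ge2}m_i^2\le(s-1)m_1m_2\le(s-1)2^{2-s}e\le e .$$
Hence $|L|\le|W|^2|J_1|$, and so $|J_1|>|W|^7\ge q^{7m_1}$.

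*Step 3: the subgroup $S$.* If $N_1$ were as in (Q8), then $|J_1|\le\ell^{2a^2+3a}\le q^{7\ell^a}=q^{7m_1}$, a contradiction. So $S=N_1$ is quasisimple. Apply (Q5) to its normalizer in $\mathrm{GL}_{m_1}(q)$. It shows that $S$ is alternating or classical and $W\cong U^r$, with $F\subseteq\mathbb E$ and $m=m_1$.

From $q^{m^2}\ge|J_1|>q^{7e}$ we get $m\ge8$, and also $m_1>m_2$ if $s\ge2$. Since $L$ permutes the $N_i$ and preserves the $m_i$, it follows that $S\trianglelefteq L$.

The group $J_1$ acts faithfully and $F$-linearly on the algebra $F[S]\cong M_m(F)$. Thus $|F|^{m^2}\ge|J_1|>|F|^{7mr}$, and $r<m$. Also
$$|L:S|\le|W|^2|\mathrm{Out}(S)|\le|W|^3,$$
because $|\mathrm{Out}(S)|\le|U|$ when $m\ge8$.

*Step 4: a base.* The ring $\mathcal E=\mathrm{End}_S(W)\cong M_r(F)$ is normalized by $L$. It is generated by three elements $x_1,x_2,x_3$: a scalar generating $F$, the matrix unit $E_{11}$, and a cyclic permutation matrix.

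As an $\mathcal E$-module, $W$ is a sum of $m$ simple modules, while $\mathcal E$ is a sum of $r<m$ of them. So $W$ has a generating set of size $\lceil m/r\rceil$ containing a vector $w$ with zero annihilator.

Suppose $g\in L$ fixes these generators and the three vectors $x_iw$. Then $gx_ig^{-1}w=x_iw$, so $gx_ig^{-1}=x_i$. Thus $g$ is $\mathcal E$-linear, and hence $g=1$. Adding the zero vector gives a base for $W{:}L$. ∎

## 5. The upper bounds in Theorems 1 and 2

**Proposition 5.1.** *Let $K$ be of one of the types in Lemma 3.1, and suppose $K$ has $\mathcal P(c,d)$.*

(i) *Unless $K$ is in a subset action, $b(K)\le\beta+26$.*

(ii) *Suppose $c=1$ and $d\ge20$. Then $b(K)\le d+17$, or there is a symplectic space $U$ of odd characteristic and dimension $m>d$ such that one of the following holds:*

- *$K$ has socle $\mathrm{PSp}(U)$, acts on $1$-spaces, and $m\le2d-2$;*
- *$K\le U{:}\Gamma\mathrm{Sp}(U)$ acts on vectors, and $m\le2d-4$.*

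*Proof.* Since $\beta\ge10$, both parts hold if $b(K)\le36$. So assume $b(K)>36$. This excludes the holomorph type.

*Subset actions.* Only (ii) is claimed, and Lemma 4.3 with $c=1$ gives $b(K)\le d+2$.

*Partition actions.* Suppose $t\ge d$. The group $A_d$ on a $d$-subset fixes every partition that has this subset inside one part. There are at least $t-d+1$ such partitions, so $t-d+1<c$. In all cases, then, $t\le cd$ and
$$b(K)\le\log_2(cd)+6\le d+\log_2c+6 .$$

*Diagonal type.* By (Q4), $\ell\ge5$ and $K$ induces at least $A_\ell$ on the simple factors. Now $K/T^\ell\le\mathrm{Out}(T)\times S_\ell$ and $\mathrm{Out}(T)$ is soluble. So $K$ contains the group $A_\ell$ of even coordinate permutations.

If $\ell\ge d$, its subgroup $A_d$ fixes the $|T|^{\ell-d}\ge\ell-d+1$ points represented by $(1,\dots,1,t_{d+1},\dots,t_\ell)$. As before $\ell\le cd$, and (Q4) gives $b(K)\le d+\log_2c+4$.

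The two remaining cases each involve a classical or alternating group $S$. Put
$$(z,\rho)=\begin{cases}(2d-2,\ 3)&\text{if $S$ is odd symplectic,}\\ \bigl(2\lceil(d+1)/2\rceil,\ 2\bigr)&\text{otherwise.}\end{cases}$$
Then $z$ is even, $z\le2d-2$, and $z+\log_\rho c\le\beta+2$.

*Subspace actions.* Fix $\alpha\in\Delta$, and suppose that $m-2t\ge z$. We choose a decomposition $U=Y\oplus Z$ with $\dim Z=z$, and a classical group $B$ on $Z$ that fixes $\alpha$ and acts trivially on $Y$.

- If $S=\mathrm{SL}(U)$ and $\alpha$ is a subspace, take $Y\supseteq\alpha$ and $B=\mathrm{SL}(Z)$.
- If $\alpha=\{\alpha_1,\alpha_2\}$ with $\dim\alpha_1=t$, take $Z\le\alpha_2$ with $Z\cap\alpha_1=0$. Then take $Y\supseteq\alpha_1$ and $B=\mathrm{SL}(Z)$.
- If $S$ preserves a form and $\alpha$ is a subspace, then $\alpha^\perp$ has dimension $m-t$ and radical of dimension at most $t$. Take $Z\le\alpha^\perp$ nondegenerate, $Y=Z^\perp$, and $B$ the classical group of the restricted form.
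- If $\alpha$ is a quadratic form, take $Z$ nondegenerate, $Y=Z^\perp$, and $B=\Omega(Z,\alpha|_Z)$.

By Lemma 4.1, the image of $B$ in $K$ is not in $\Gamma_d$.

For (i), first suppose $y=m-z\ge\max\{2t,8\}$. The classical group on $Y$ of the same kind as $S$ commutes with $B$. It does not fix $\alpha$: it is irreducible on $Y$, and in the last case it preserves no quadratic form on $Y$ polarizing to the given form. The orbit of $\alpha$ under this group is fixed pointwise by $B$. So (Q6) gives $\rho^{y-2}<c$, and hence $m\le\beta+4$.

Otherwise $m<z+\max\{2t,8\}$, so $m/t\le z+8\le\beta+6$. In both cases (Q3) gives $b(K)\le\beta+20$.

For (ii), no such $B$ can exist, so $m-2t<z$. If $S$ is not odd symplectic, then $m/t\le d+3$ and $b(K)\le d+17$. If $S$ is odd symplectic, then $m-2t\le2d-4$ by parity. So $b(K)\le d+14$ unless $t=1$ and $d<m\le2d-2$. This is the first listed case.

*Affine type.* If $|L|\le|W|^9$, then (Q1) gives $b(K)\le36$. So Lemma 4.4 applies.

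If $m\ge z$, then $S$ has a subgroup outside $\Gamma_d$ that fixes pointwise an $F$-subspace of $U$ of codimension at most $z$. In the classical case, take a classical subgroup of dimension $z$. In the alternating case, take $A_d$. Hence $\rho^{m-z}\le|F|^{m-z}<c$. In all cases, therefore, $m\le\beta+2$ and $b(K)\le\beta+6$. This proves (i).

For (ii), we have $S\in\Gamma_d$. If $S$ is not odd symplectic, then $m\le d$. If it is, then $m\le2d-4$. Thus $b(K)\le\lceil m/r\rceil+4\le d+4$, unless $S$ is odd symplectic, $r=1$ and $m>d$. In that case $L$ normalizes $\mathrm{Sp}(U)$, so $L\le\Gamma\mathrm{Sp}(U)$. This is the second listed case. ∎

**Proof of the upper bound in Theorem 1.** Write $G\le K\wr S_k$ as in Lemma 3.1. If $b(K)\le d+17$, then Lemma 3.2(ii) gives $b(G)\le d+18\le2d-2$. The last inequality is strict for $d\ge21$.

Otherwise $K$ is one of the two symplectic cases of Proposition 5.1(ii). Since $M^k$ is transitive, the image $P$ of $G$ in $S_k$ is a quotient of a point stabilizer. By (Q2), $D(P)\le d\le3^{m-4}$.

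In the first case, Lemma 4.2 gives at least $3^{m-4}$ regular $K$-orbits on $\Delta^m$. By Lemma 3.2(i), $b(G)\le m\le2d-2$.

In the second case, the tuples $(0,v_1,\dots,v_m)$ give at least $3^{m-4}$ regular orbits on $\Delta^{m+1}$. So $b(G)\le m+1\le2d-3$.

The statement about equality follows as well. ∎

**Proof of the upper bounds in Theorem 2.** Write $G\le K\wr S_k$ as in Lemma 3.1. By Lemma 3.2(ii),
$$b(G)\le\max\{b(K)+1,\ \beta+1\}.$$
Proposition 5.1(i) gives (a) unless $K$ acts on the $t$-subsets of an $m$-set. In that case $G$ is large base and $b(K)\le m$, so (a) also holds if $m\le2d+6$.

Assume $m\ge2d+7$, and put $x=m-d$. Then $x\ge12$, $m\le2x-7$ and $x-t\ge3$. A subgroup $A_d$ of the first factor of the socle fixes at least $\binom xt\binom mt^{k-1}$ points. Hence
$$\binom xt\binom mt^{k-1}<c .$$

- If $k\ge2$ or $t\ge3$, the left side is at least $xm$. For $t\ge3$ this uses $(x-1)(x-2)\ge6(2x-7)\ge6m$. So $m(m-d)<c$, and $b(K)\le m<\gamma$.
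- If $k=1$ and $t=2$, then $m-1\le d+\sqrt{2c}$. By (Q3) and Cauchy–Schwarz,
$$b(K)\le1+\frac d2+\frac13\cdot\frac d2+\frac{\sqrt8}3\sqrt c\le1+\frac d2+\sqrt{\frac{d^2}4+c}=\gamma+1 .$$
- If $k=t=1$, then $G$ is $A_m$ or $S_m$ with $m\le c+d-1$. This is (c).

In the first two cases (a) or (b) holds. The overall bound follows because $\gamma\le d+\sqrt c\le d+c$ and $\log_2c\le c$. ∎

## 6. The upper bound in Theorem 3

All implied constants in this section are absolute. Call a tuple *good* for a group if its stabilizer in that group lies in $\Gamma_d$. A good stabilizer can have a large unipotent radical. The next lemma compensates for this by showing that good tuples then fall into few orbits.

**Lemma 6.1.** *Let $S$ be a classical group on $U$. Let it act on $U^j$ or, if $S=\mathrm{SL}(U)$, on $U^{j_1}\times(U^*)^{j_2}$ with $j_1+j_2=j$. The number $N$ of orbits of good tuples satisfies*
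$$N|S|\le|U|^{j+d+O(1)} .$$

*Proof.* Put $q=|F|$ and $m=\dim U$. Let $I$ be the full isometry group, or $\mathrm{GL}(U)$ in the linear case. Since $S\trianglelefteq I$, the group $I$ permutes the tuples that are good for $S$. If it has $N'$ orbits on them, then $N|S|\le N'|I|$.

We sort the tuples by at most three parameters in $\{0,\dots,m\}$. Since $(m+1)^3\le|U|^3$, it suffices to treat fixed parameter values. Recall that $F^j$ has at most $4q^{y(j-y)}$ subspaces of codimension $y$.

*Groups preserving a form.* Suppose a good tuple spans a subspace $Y$ of dimension $y$, and put $h=\dim(Y\cap Y^\perp)$. Then $Y^\perp$ contains a nondegenerate subspace of dimension $w=m-y-h$. The classical group on that subspace fixes the tuple, so $w\le2d$ by Lemma 4.1.

By Witt's lemma, the $I$-orbit is determined by the kernel of the map $F^j\to Y$ and the form induced on the quotient. In the orthogonal case this means the quadratic form. There are at most $4q^{y(j-y)}$ kernels. Choosing first the radical and then the form, the number of forms is at most
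$$q^{h(y-h)+(y-h)^2/2+O(m)}=q^{(y^2-h^2)/2+O(m)} .$$
The term $O(m)$ includes the values of a quadratic form on a basis. Also $|I|\le q^{m^2/2+O(m)}$.

Since $h\le y\le\min\{j,m\}$, the exponent of $q$ in the product is, up to $O(m)$, at most
$$m(j-y)+\frac{y^2-h^2+m^2}2=mj+\frac{w(m-y+h)}2\le m(j+d).$$

*Linear groups.* Suppose the vectors span $Y_1\le U$ and the covectors span $Y_2\le U^*$. Put $y_i=\dim Y_i$, and let $s$ be the rank of the pairing $Y_1\times Y_2\to F$.

The annihilator of $Y_2$ contains a subspace $Z$ of dimension $w=m-y_1-y_2+s$ with $Z\cap Y_1=0$. Let $\mathrm{SL}(Z)$ act trivially on a complement containing $Y_1$. It then fixes the tuple, so $w\le d$.

The $I$-orbit is determined by the kernels of the two maps $F^{j_i}\to Y_i$ and by the pairing. There are at most $4q^{s(y_1+y_2-s)}=4q^{s(m-w)}$ pairings of rank $s$, and $|I|\le q^{m^2}$. So the exponent is, up to $O(1)$, at most
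$$m(j-y_1-y_2)+s(m-w)+m^2=mj+w(m-s)\le m(j+d).\qquad∎$$

We use the lemma through the following inequality. Let $J\le\mathrm{Sym}(\Lambda)$, and let $\sigma\in\Lambda^c$ have stabilizer $X\in\Gamma_d$. Suppose $E=E_1\times\dots\times E_l$ is normal in $J$ and acts coordinatewise on $\Lambda=\Lambda_1\times\dots\times\Lambda_l$. Let $N_i$ be the number of $E_i$-orbits of good tuples in $\Lambda_i^c$.

The $J$-orbit of $\sigma$ splits into $|J:EX|$ orbits of $E$, all consisting of good tuples. So $|J:EX|\le\prod_iN_i$, and
$$|J|\le|X:X\cap E|\prod_{i=1}^lN_i|E_i|. \tag{1}$$

**Proof of the upper bound in Theorem 3.** Let $G$ have degree $n$, and let $\sigma$ be a $c$-tuple with $X=G_\sigma\in\Gamma_d$. Write $G\le K\wr S_k$ as in Lemma 3.1. By (Q1) and the inequality $b(G)\le c+b(X)$, it suffices to prove one of
$$|G|\le n^{c+d+O(1)}, \tag{2}$$
$$b(X)\le c+d+O(1). \tag{3}$$
Since $|G:X|\le n^c$, inequality (2) holds whenever $|X|\le n^{d+O(1)}$.

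**Case 1: $K$ is of diagonal or holomorph type.** Here $X\le(\mathrm{Aut}(T)\times S_\ell)\wr S_k$, with $\ell=1$ in the holomorph type. We have $|\mathrm{Aut}(T)|\le|T|^2$ and $n\ge\max\{|T|^k,2^{k\ell}\}$. By (Q2),
$$|X|\le|T|^{2k}d^{k\ell}\le n^{2+\log_2d},$$
so (2) holds.

**Case 2: $K$ is almost simple with socle $T$.** Let $\sigma_i\in\Delta^c$ be the $i$th coordinate of $\sigma$. Then $T_{\sigma_i}$ embeds in $X$, so $\sigma_i$ is good for $T$. Also $X_i\le K_{\sigma_i}$. The group $X$ has $\mathcal P(1,d)$, so by Lemma 3.2(ii), (3) holds whenever every $b(K_{\sigma_i})$ is at most $c+d+O(1)$.

This covers the case $b(K)\le36$, and Lemma 4.3 covers subset actions. In a partition action, the common refinement of the $c$ partitions has at most $a^c$ parts, each of size less than $d$. So $t\le a^cd$ and $b(K)\le c+\log_2d+6$.

Now consider a subspace action, and put $q=|F|$. Let $\kappa=2t$ for pairs of subspaces, and $\kappa=t$ otherwise. The orders of the stabilizers [KL, §§4.1 and 4.8] give an absolute constant $a_0\ge1$ such that
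$$|\Delta|\ge q^{\kappa(m-a_0t)} .$$
If $m/t\le c+d+2a_0$, then (3) follows from (Q3). So assume $m/t>c+d+2a_0$. Then $|U|^\kappa\le|\Delta|^{1+2a_0t/m}$, and hence
$$|U|^{\kappa(c+d+O(1))}\le|\Delta|^{c+d+O(1)}. \tag{4}$$

Let $N$ be the number of $T$-orbits of good tuples in $\Delta^c$. We claim that
$$N|T|\le|U|^{\kappa c+d+O(1)}. \tag{5}$$
For subspaces or pairs, choose a basis of each $t$-space in the tuple. For pairs, also choose a basis of the annihilator of each $(m-t)$-space. The resulting tuple of $\kappa c$ vectors and covectors is good for $S$ and determines the original tuple. So Lemma 6.1 gives (5).

For quadratic forms, fix $Q\in\Delta$. Each member of $\Delta$ equals $Q+(v,\cdot)^2$ for a unique $v\in U$. Every good orbit contains a tuple beginning with $Q$, and this corresponds to a tuple in $U^{c-1}$ that is good for $\Omega(U,Q)$. Since $|T|\le2|U||\Omega(U,Q)|$, Lemma 6.1 again gives (5).

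Finally, $d<m\le|U|$ and $|K:T|\le|U|$. So (Q2) gives $|X:X\cap T^k|\le|U|^{2k}$. Now (1) with $E=T^k$, together with (4) and (5), gives (2).

**Case 3: $K=W{:}L$ is affine.** Write $G=V{:}H$, with $V=W^k$ and $H\le L\wr S_k$. After a translation, $\sigma$ contains $0$, so $X=H_\sigma$. The image of $X$ in $S_k$ has order at most $d^k\le n^{\log_2d}$. If $|L|\le|W|^9$, then $|X|\le n^{9+\log_2d}$ and (2) holds.

Otherwise, take $S$ from Lemma 4.4 and put $E_0=H\cap S^k\trianglelefteq H$. Then
$$|X:X\cap E_0|\le n^3d^k .$$
If $S$ is alternating, it has degree at most $2m$. By (Q2), $|X\cap E_0|\le d^{2mk}\le n^{2\log_2d}$. If $S$ is classical with $m\le\max\{8,d/2\}$, then $|E_0|\le n^m$. In both cases $|X|\le n^{d+O(1)}$.

So assume $S$ is classical and $m>\max\{8,d/2\}$. Then $d\le|W|$, and $|X:X\cap E_0|\le n^4$.

Each coordinate projection of $E_0$ is a subgroup of $S$ normalized by $L$, and $H$ is transitive on the coordinates. So either all these projections are central, or all equal $S$. In the first case $|E_0|\le|Z(S)|^k\le n$, and (2) holds.

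In the second case, $E_0/(E_0\cap Z(S)^k)$ is a subdirect product of nonabelian simple groups, and is therefore a direct product of such groups. So $E=E_0'$ is a central product of quasisimple groups $E_1,\dots,E_l$, and $|E_0:E|\le n$.

Each coordinate projection maps exactly one $E_i$ onto $S$ and kills the others, since their images are perfect and central. Let $V_i$ be the sum of the blocks $W$ on which $E_i$ acts nontrivially. Then $E=E_1\times\dots\times E_l$ acts coordinatewise on $V=V_1\oplus\dots\oplus V_l$.

Two surjections $E_i\to S$ differ, modulo centres, by an automorphism of $S/Z(S)$. As $m>8$, this automorphism is induced by a semilinear map normalizing $S$, possibly composed with inverse transpose in the linear case [KL, Theorem 2.1.4]. Homomorphisms from a perfect group that agree modulo the centre are equal. Hence $E_i\cong S$, and $V_i$ is, over $\mathbb F_p$, a sum of copies of $U$ and, in the linear case, of $U^*$.

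So Lemma 6.1 applies to $V_i^c$ and gives $N_i|E_i|\le|V_i|^{c+d+O(1)}$. By (1) with $J=H$,
$$|H|\le n^5\prod_i|V_i|^{c+d+O(1)}=n^{c+d+O(1)} .$$
Since $|G|=n|H|$, this gives (2). ∎

## 7. Sharpness

The examples must avoid $A_d$ as a section, which is stronger than avoiding it as a subgroup. We use a minimal extension argument in the style of Feit and Tits [FT].

**Lemma 7.1.** *Let $d\ge20$ and let $p$ be prime. Put $\mu=d-2$ if $p\mid d$, and $\mu=d-1$ otherwise. Then $\mathrm{GL}_m(p)\in\Gamma_d$ for $m<\mu$. If $p$ is odd, then $\mathrm{Sp}_m(p)\in\Gamma_d$ for $m<2\mu$.*

*Proof.* Suppose not. Let $X$ be a minimal subgroup having a quotient $X/N\cong A_d$. Then $N\le\Phi(X)$, so $N$ is nilpotent and contains every proper normal subgroup of $X$. Hence every nontrivial quotient of $X$ is perfect and has $A_d$ as a quotient.

*Claim.* Let $M$ be a nontrivial irreducible $\overline{\mathbb F}_pX$-module of dimension $u\le2d-3$. Then $u\ge\mu$. If $p$ is odd, then $M$ has no invariant nondegenerate alternating form.

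To prove the claim, replace $X$ by its image in $\mathrm{GL}(M)$.

First suppose $X$ has a non-scalar abelian normal subgroup. Its weight spaces are permuted transitively and nontrivially, so there are at least $d$ of them. As $u<2d$, they are lines, and $u\ge d$. An invariant nondegenerate alternating form would match these lines in pairs. Then $X$ would be transitive on $u/2$ pairs with $1<u/2<d$, which is impossible.

Next suppose that all abelian normal subgroups are scalar, but $N$ is not. Then some Sylow subgroup $R$ of $N$ is as in (Q8), with $\ell^a\le u$. Since $X$ is perfect, it acts nontrivially on $R/Z(R)$. Therefore
$$d!/2\le|\mathrm{Sp}_{2a}(\ell)|\le u^{2a+1}\le(2d-3)^{2\lfloor\log_2(2d-3)\rfloor+1}.$$
This is false. For $d=20,21$, the right side is at most $39^{11}<20!/2$. For $d\ge22$, it is at most $(2d)^{d/2}<d!/2$.

Finally, if $N$ is scalar, then $X$ is $A_d$ or $2.A_d$. By (Q7), $M$ is the fully deleted permutation module. It has dimension $\mu$, and its invariant bilinear form is symmetric and unique up to scalars. This proves the claim.

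Since $X$ is not a $p$-group, it has a nontrivial composition factor on $U=\overline{\mathbb F}_p^{\,m}$. The claim gives $m\ge\mu$, which settles the linear case.

In the symplectic case, let $Y$ be a maximal $X$-invariant totally isotropic subspace. Then $Y^\perp/Y$ is an orthogonal sum of nondegenerate irreducible modules. By the claim, none of them is nontrivial. Since $U/Y^\perp\cong Y^*$, some composition factor of $Y$ is nontrivial. Thus $m\ge2\dim Y\ge2\mu$, a contradiction. ∎

Now let $d\ge20$ and $c\ge1$.

**Examples for Theorems 1 and 3.** Let $p\nmid d$ be an odd prime, put $m=2c+2d-4$, and let $G=\mathrm{PSp}_m(p)$ act on $1$-spaces. Any $m-1$ points lie in a hyperplane, so they are fixed by a nontrivial transvection. Together with Lemma 4.2, this gives $b(G)=m$.

Choose $c$ independent points spanning a totally isotropic subspace $Y$. Their stabilizer in $\mathrm{Sp}_m(p)$ acts on $Y^\perp/Y$ with soluble kernel and image in $\mathrm{Sp}_{2d-4}(p)$. By Lemma 7.1, it lies in $\Gamma_d$. This is the example for Theorem 3, and $c=1$ gives the example for Theorem 1.

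**Examples for Theorem 2.**

1. Let $G=3^m{:}\mathrm{Sp}_m(3)$, where $m$ is the largest even integer at most $2d-5+\lceil\log_3c\rceil$. Up to conjugacy, a subgroup fixing $c$ points fixes pointwise a subspace $Y$ of dimension at least $\lceil\log_3c\rceil$. It acts on the symplectic space $Y^\perp/(Y\cap Y^\perp)$, of dimension at most $2d-5$, and the kernel is a $3$-group. So $G$ has $\mathcal P(c,d)$ by Lemma 7.1. Transvections show that $b(G)=m+1\ge2d+\log_3c-5$.

2. Let $G=\mathrm{AGL}_m(2)$ with $m=d-3+\lceil\log_2c\rceil$. In the same way, a subgroup fixing $c$ points is an extension of a $2$-group by a subgroup of $\mathrm{GL}_{d-3}(2)$. So $G$ has $\mathcal P(c,d)$, and $b(G)=m+1\ge d+\log_2c-2$. This group or the previous one has $b(G)\ge\beta-5$.

3. Let $G=S_m\wr S_2$ act on $m^2$ points, with $m=\lceil\gamma\rceil-1$. Then $m\ge d$ and $m(m-d)<c$. Suppose $X\le G$ fixes $c$ points. The fixed set of $X\cap(S_m\times S_m)$ is a product $A\times B$ with $|A||B|>m(m-d)$. So $|A|,|B|>m-d$, and this subgroup embeds in $S_{d-1}\times S_{d-1}$. Hence $G$ has $\mathcal P(c,d)$, and $b(G)\ge m-1\ge\gamma-2$.

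4. The group $S_{c+d-1}$ in its natural action has $\mathcal P(c,d)$ and base size $c+d-2$.

This completes the proofs of Theorems 1, 2 and 3. ∎
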